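\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\SG}{\mathcal{SG}}

\begin{document}
\title{Flats in twice spotted disk and sphere graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disk graph of a handlebody with marked points on its boundary records
which essential disks can be made disjoint, and the sphere graph does the
same for essential spheres in the double. We give a single short proof of
the two theorems of Hamenst\"adt on flats in these graphs in the case of
two marked points. For every genus $g\geq 2$ it produces a quasi-isometric
embedding of $\mathbb{R}^3$ into the disk graph and, for all $n$, of
$\mathbb{R}^n$ into the sphere graph.
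\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a handlebody of genus $g\geq 2$ with finitely many marked
points, or \emph{spots}, on $\partial H$. A properly embedded disk which
avoids the spots is \emph{essential} if its boundary does not bound a disk
in $\partial H$ with at most one spot. The \emph{disk graph} $\DG$ has a
vertex for each isotopy class of essential disks, and an edge of length
one for each pair of classes with disjoint representatives. Isotopies of
disks may not cross the spots.

The double of $H$ is the manifold $M=\sharp_g S^1\times S^2$, marked with
the same spots. An embedded sphere in the complement of the spots is
\emph{essential} if in this complement it can be homotoped neither to a
point nor into a spot. Using essential spheres in place of essential disks
defines the \emph{sphere graph} $\SG$.

In the absence of spots both graphs are hyperbolic \cite{MS13,HM13}. With
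one spot, Hamenst\"adt \cite{H21} found quasi-isometrically embedded planes
in $\DG$, and for even $g$ also in $\SG$. This article is about the case
of two spots. Its goal is a short proof of the following two statements.

\begin{theo}\label{disk}
For two spots and every $g\geq 2$, there is a quasi-isometric embedding of
$\mathbb{R}^3$, and hence of $\mathbb{R}^2$, into $\DG$. Thus $\DG$ is not
hyperbolic.
\end{theo}

\begin{theo}\label{sphere}
For two spots, every $g\geq 2$ and every $n\geq 1$, there is a
quasi-isometric embedding of $\mathbb{R}^n$ into $\SG$. Thus $\SG$ is not
hyperbolic and has infinite asymptotic dimension.
\end{theo}

These contain the two main results of Hamenst\"adt \cite{H23}, who obtains
$\mathbb{R}^2$ in $\DG$ for all $g\geq 2$, $\mathbb{R}^3$ for even $g$,
and Theorem \ref{sphere} for $g\geq 4$. In that work, distances in $\DG$
are estimated by projections to arc graphs and to an annulus. Distances in
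$\SG$ are estimated with Whitehead's cut vertex lemma and the cancellation
estimates of Sabalka and Savchuk \cite{SS14}.

The closest later work is by Chu, Domat, Gao, Prasanna and Wright
\cite{CDGPW25}. They construct flats of all dimensions in the Cayley graph
of a free group of rank $g$ with respect to the elements of proper free
factors (their Theorem 1.6). By a case analysis of actions on Bass--Serre
trees, they also construct a Lipschitz retraction onto this Cayley graph
from the free splitting graph in rank $g+1$ with one vertex deleted (their
Theorem 3.1). Through the correspondence between spheres and splittings,
these results provide a second route to Theorem \ref{sphere}, for all
$g\geq 2$. Their flats consist of products of powers, detected by the
counting quasimorphisms of Brooks \cite{B81}. This scheme, which we use as
well, combines \cite[Theorem 3.3]{BGKM16} with ideas from
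\cite{BST05,BM19}.

Two observations shorten the argument. First, the spots can be joined by a
path which crosses each of two given disjoint spheres at most once, and
suitable counting quasimorphisms are bounded directly in terms of
crossings. This replaces the retraction and all use of free splittings.
Second, the disk graph needs no lower distance bound of its own: the
formula for the three-dimensional flat in $\SG$ already defines a
Lipschitz map into $\DG$. The only outside tools are standard facts of
topology, such as isotopy extension and Alexander's theorem that a smooth
sphere in $S^3$ bounds a ball on each side.

In Section \ref{pushing} we construct Lipschitz maps from $\mathbb{Z}^n$
into the two graphs. The use of $I$-bundles, of commuting point pushing
maps, and of the fact that a simultaneous push of both spots fixes a
sphere enclosing them is taken from \cite{H23}. Section \ref{words}
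contains the lower distance bound. Its main lemma is a counting version of
Whitehead's lemma \cite{W36}, proved by adapting the argument of Stong
\cite{S97} and Dicks \cite{D14}. Both theorems are deduced in Section
\ref{flats}.

\section{$I$-bundles and point pushing}\label{pushing}

In this section we let one group act on both graphs and use it to bound
distances from above. Fundamental groups and homotopies of paths are
always taken with the spots filled in.

Let $P$ be a disk with $g$ holes and let $q$ be a point on its outer
boundary. The group $\Gamma=\pi_1(P,q)$ is freely generated by standard
loops $c_1,\dots,c_g$ about the holes, and $c=c_1\cdots c_g$ is the outer
boundary. Glue a M\"obius band into each hole. The fundamental group $G$
of the resulting surface $F$ has a free basis $a_1,\dots,a_g$ with
$c_i=a_i^2$. We view $\Gamma$ as a subgroup of $G$.

The $I$-bundle over $F$ with orientable total space is a handlebody of
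genus $g$. We round its corners and identify it with $H$. Over $P$ the
bundle is a product $P\times[0,1]$, and $\partial H$ contains
$P\times\{0\}$, $P\times\{1\}$ and the annulus $\partial F\times[0,1]$.
Place the spots at the endpoints $p_1=(q,0)$ and $p_2=(q,1)$ of the fiber
\[\alpha=\{q\}\times[0,1]\subset\partial H.\]
The projection $M\to H\to F$ is an isomorphism on fundamental groups and
sends both spots to $q$. Hence each path $\beta$ in $M$ with endpoints at
the spots has a \emph{class} $[\beta]\in G$, and $[\alpha]=1$.

If $\beta\subset M$ is an embedded arc from $p_1$ to $p_2$, then the
boundary of a regular neighborhood of $\beta$ is an essential sphere. We
say that it \emph{encloses} $\beta$. If $\beta\subset\partial H$, then the
frontier of a regular neighborhood of $\beta$ in $H$ is an essential disk,
also said to enclose $\beta$, whose double is this sphere. Let $D$ and $S$
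be the disk and the sphere enclosing $\alpha$.

Any essential disk is non-separating, or cuts $H$ into two handlebodies of
positive genus, or cuts off a ball with both spots. In each case its double
is essential. As doubling preserves disjointness, it defines a
one-Lipschitz map
\[\Pi:\DG\to\SG.\]

Now let $(x,y)\in\Gamma\times\Gamma$. Move $p_1$ along $x\times\{0\}$ and
at the same time $p_2$ along $y\times\{1\}$. The two points never collide,
so this motion extends to an isotopy $f_t$ of $H$, or of $M$, with
$f_0={\rm id}$. By isotopy extension with parameters, the isotopy class of
the \emph{point pushing map} $f_1$ relative to the spots depends only on
$(x,y)$. We let $(x,y)$ act as $f_1^{-1}$. With paths composed from left
to right, this defines isometric left actions of $\Gamma\times\Gamma$ on
$\DG$ and on $\SG$. For a path $\beta$ from $p_1$ to $p_2$, the homotopy
$f_t\circ\beta$ shows that $[f_1\circ\beta]=x^{-1}[\beta]y$. Therefore
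\begin{equation}\label{class}
(x,y)D\text{ and }(x,y)S\text{ enclose arcs of class }xy^{-1}.
\end{equation}

\begin{lemma}\label{action}
\begin{enumerate}
\item The orbit of $D$ lies in one component of $\DG$, and the orbit of
$S$ lies in one component of $\SG$.
\item We have $(x,x)S=S$ for all $x\in\Gamma$, and $(c,c)D=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $i$, choose $j\neq i$ and an arc $e\subset P$ with endpoints on
$\partial F$ which cuts off the $j$-th hole and misses the based loop
$c_i$. The disk $e\times[0,1]$ splits a solid torus off $H$, so it is
essential. It is disjoint from $D$, and it is fixed by $(c_i,1)$ and
$(1,c_i)$. Thus these generators of $\Gamma\times\Gamma$ move $D$ a
distance at most two. The double of the disk gives the same bound for $S$.

(2) The fibers $\{x(t)\}\times[0,1]$ form an isotopy of embedded arcs in
$M$ from $\alpha$ to itself. Extend it to an isotopy $f_t$ of $M$. Then
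$f_1$ is a point pushing map for $(x,x)$. It preserves $\alpha$ and hence
the isotopy class of $S$. If $x=c$, all these fibers lie in
$\partial F\times[0,1]\subset\partial H$. We can then extend the isotopy
to $\partial H$ and over a collar to $H$, and the same reasoning applies
to $D$.
\end{proof}

\begin{proposition}\label{upper}
Let $(\mathcal{G},o)$ be $(\DG,D)$ or $(\SG,S)$. Let $n\geq 2$ and let
$b_1,\dots,b_n\in\Gamma$ satisfy $(b_i,b_i)o=o$ for $1<i<n$. Then the map
\[\Lambda:\mathbb{Z}^n\to\mathcal{G},\qquad
\Lambda(k)=(b_1^{k_1}\cdots b_{n-1}^{k_{n-1}},\,b_n^{-k_n})\,o\]
is Lipschitz.
\end{proposition}

\begin{proof}
Multiply the pair defining $\Lambda(k)$ on the right by $(b_j,b_j)^{-k_j}$
for $j=n-1,\dots,i+1$ in turn. These elements fix $o$, so
\[\Lambda(k)=(b_1^{k_1}\cdots b_i^{k_i},\,
b_n^{-k_n}\cdots b_{i+1}^{-k_{i+1}})\,o\qquad(1\leq i\leq n-1).\]
Increasing $k_i$ by one multiplies this pair on the right by $(b_i,1)$. As
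the action is isometric, $\Lambda(k)$ moves the distance $d(o,(b_i,1)o)$.
Likewise, by the defining formula, increasing $k_n$ by one moves
$\Lambda(k)$ the distance $d(o,(1,b_n^{-1})o)$. These $n$ numbers do not
depend on $k$, and they are finite by Lemma \ref{action}.
\end{proof}

\begin{remark}
Isotopy extension also yields the auxiliary Theorem 4 of \cite{H23}, which
we do not need. Let $\beta,\beta'$ be embedded arcs in a surface $\Sigma$
which run from a boundary point $p_1$ through the interior to an interior
point $p_2$. After an isotopy they share an initial segment. Shrink $\beta$
along itself to this segment and let it grow back along $\beta'$. Extending
this isotopy shows that a push of $p_2$ takes $\beta$ to $\beta'$. Since
the push along a loop $x$ changes the homotopy class of $\beta$ to
$\beta x$, point pushing gives a bijection from $\pi_1(\Sigma,p_2)$ to the
isotopy classes of such arcs.
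\end{remark}

\section{Spheres and reduced words}\label{words}

We now bound the distance between two spheres enclosing arcs from below in
terms of the classes of the arcs.

Identify the elements of $G$ with reduced words in the \emph{letters}
$a_i^{\pm1}$, and write $|x|$ for word length. Call a reduced word
\emph{blocking} if it contains the subwords $a_ia_i$ and $a_ia_{i+1}$ for
all $i$, with indices modulo $g$. Throughout this section we fix a blocking
word $w$. Let $N(x)$ be the number of occurrences of $w$ in $x$, with
overlaps allowed, and put
\[\varphi(x)=\varphi_w(x)=N(x)-N(x^{-1}).\]
Then $\varphi(x^{-1})=-\varphi(x)$. We recall why $\varphi$ is a
quasimorphism \cite{B81}.

\begin{lemma}\label{brooks}
For $x,y\in G$ we have $|\varphi(xy)-\varphi(x)-\varphi(y)|\leq 3|w|$. If
there is no cancellation in the product $xy$, the bound improves to $|w|$.
\end{lemma}

\begin{proof}
Without cancellation, $N(xy)-N(x)-N(y)$ counts the occurrences of $w$ which
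overlap both factors, so it lies between $0$ and $|w|$. The same holds for
the inverse word, and the second claim follows. In general, write $x=x'u$,
$y=u^{-1}y'$ and $xy=x'y'$ without cancellation, and apply the second claim
to these three products.
\end{proof}

\begin{lemma}\label{crossing}
Let $U\subset M-\{p_1,p_2\}$ be an embedded sphere which bounds no ball in
$M$. If a loop $\gamma$ based at $p_1$ meets $U$ at most $m$ times, then
\[|\varphi([\gamma])|\leq m+2|w|.\]
\end{lemma}

\begin{proof}
We may assume $[\gamma]\neq 1$. Write $[\gamma]=uzu^{-1}$ without
cancellation, with $z$ cyclically reduced. Lemma \ref{brooks} gives
$|\varphi([\gamma])-\varphi(z)|\leq 2|w|$. It suffices to show $N(z)\leq m$,
because the reversed loop then gives $N(z^{-1})\leq m$, and so
$|\varphi(z)|\leq m$.

The universal cover $\tilde M$ is the complement of a Cantor set in $S^3$.
Equip it with a $G$-invariant Riemannian metric. A lift $\tilde U$ of $U$
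is a sphere which separates $\tilde M$, and the spheres $v\tilde U$
$(v\in G)$ are pairwise disjoint. Both sides of $\tilde U$ are unbounded.
Indeed, a bounded side would be a ball by Alexander's theorem. Its
translates have equal volume, so they could not be nested and would be
pairwise disjoint. The ball would then project to a ball bounded by $U$.

Parametrize $\gamma$ by $\mathbb{R}/\mathbb{Z}$ and choose a lift
$\tilde\gamma:\mathbb{R}\to\tilde M$ with
$\tilde\gamma(\tau+1)=z\tilde\gamma(\tau)$, where $p=\tilde\gamma(0)$ lies
over $p_1$. Color $v\in G$ black or white according to the side of
$\tilde U$ which contains $vp$. Since both sides are unbounded and $M$ is
compact, each color occurs infinitely often. Only finitely many edges
$(v,vs)$ of the Cayley tree of $G$ have endpoints of different colors,
since for each letter $s$ only finitely many translates of a fixed path
from $p$ to $sp$ meet $\tilde U$.

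Let $C(v)$ be the set of reduced words which begin with $v$. Call $C(v)$
\emph{mixed} if it contains infinitely many elements of each color. Then
$C(1)=G$ is mixed, while $C(v)$ has a single color if $v$ is long enough.
Choose a longest word $h$ such that $C(h)$ is mixed. For all letters $s$
with at most one exception, the word $hs$ is reduced. For these letters,
all but finitely many elements of $C(hs)$ have the same color, which we
call the \emph{type} of $s$. Both types occur since $C(h)$ is mixed.

Arrange the letters in a cycle, in the order
\[a_1,\ a_1^{-1},\ a_2,\ a_2^{-1},\ \dots,\ a_g,\ a_g^{-1}.\]
A cycle stays connected when one vertex is deleted. Hence two neighbors
have different types. We can write them as $s=a_i^{-1}$ and
$t\in\{a_i,a_{i+1}\}$, so that $s^{-1}t$ is a subword of $w$. It is now
enough to show that $s^{-1}t$ occurs at most $m$ times in $z$.

Such an occurrence is given by a proper initial segment $v$ of $z$ which
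ends with $s^{-1}$ and is followed by $t$. As $z$ is cyclically reduced,
\[hv^{-1}z^{r}\in C(ht)\quad\text{and}\quad hv^{-1}z^{-r}\in C(hs)
\qquad(r\geq 1).\]
For large $r$ these two elements have different colors. This means that
$vh^{-1}\tilde U$ separates $\tilde\gamma(r)=z^rp$ from
$\tilde\gamma(-r)=z^{-r}p$. Thus $\tilde\gamma(\tau_v)\in vh^{-1}\tilde U$
for some $\tau_v\in\mathbb{R}$.

Suppose that two occurrences $v,v'$ satisfy $\tau_v=\tau_{v'}+r$ with an
integer $r\geq 0$. Then $vh^{-1}\tilde U$ meets $z^rv'h^{-1}\tilde U$, and
so $v=z^rv'$. Since $|v|<|z|$ and $|z^rv'|=r|z|+|v'|$, we get $r=0$ and
$v=v'$. Hence distinct occurrences give distinct times in
$\mathbb{R}/\mathbb{Z}$ at which $\gamma$ meets $U$. There are at most $m$
such times.
\end{proof}

\begin{proposition}\label{lower}
If the spheres $U,U'$ enclose the arcs $\beta,\beta'$, then
\[|\varphi([\beta])-\varphi([\beta'])|\leq 6|w|\,(d_{\SG}(U,U')+1).\]
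\end{proposition}

\begin{proof}
Represent an edge path from $U$ to $U'$ by essential spheres
$U=U_0,U_1,\dots,U_m$ such that consecutive ones are disjoint. Moving $U'$
and $\beta'$ by an isotopy of $M$ which fixes the spots, we may assume
$U_m=U'$.

For $1\leq i\leq m$ there is a path $\beta_i$ from $p_1$ to $p_2$ which
meets each of $U_{i-1}$ and $U_i$ at most once. To find it, follow a
shortest path in the connected dual graph whose vertices are the components
of $M-(U_{i-1}\cup U_i)$ and whose edges are the two spheres. Put
$\beta_0=\beta$ and $\beta_{m+1}=\beta'$. Then for $0\leq i\leq m$, each of
$\beta_i$ and $\beta_{i+1}$ meets $U_i$ at most once.

If $U_i$ bounds a ball, then this ball contains both spots because $U_i$ is
essential. Neither path can leave the ball, and so
$[\beta_i]=[\beta_{i+1}]$. Otherwise Lemma \ref{crossing} applies to the
loop $\beta_i\beta_{i+1}^{-1}$, which meets $U_i$ at most twice. With Lemma
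\ref{brooks} we obtain in either case
\[|\varphi([\beta_i])-\varphi([\beta_{i+1}])|\leq 2+2|w|+3|w|\leq 6|w|.\]
Summing over $i$ proves the proposition.
\end{proof}

\section{Flats in disk and sphere graphs}\label{flats}

It remains to choose the loops $b_j$ and blocking words which tell them
apart.

\begin{proof}[Proof of Theorems \ref{disk} and \ref{sphere}]
For the disk graph let $n=3$. For the sphere graph let $n\geq 2$ be
arbitrary, which also covers $n=1$. Choose distinct positive integers
$m_1,\dots,m_n$ with $m_2=1$, and put
\[b_j=c_1^{m_j}c_2\cdots c_g=a_1^{2m_j}a_2^2\cdots a_g^2\in\Gamma.\]
Then $b_2=c$. By Lemma \ref{action}, Proposition \ref{upper} applies in
both cases and gives a Lipschitz map $\Lambda$ from $\mathbb{Z}^n$ to the
graph in question. By (\ref{class}), the disk or sphere $\Lambda(k)$
encloses an arc of class
\[x(k)=b_1^{k_1}\cdots b_n^{k_n}.\]

The words $w_j=a_gb_j$ are blocking. Write $\varphi_j=\varphi_{w_j}$ and
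let $r\geq 1$. Comparing the lengths of the maximal runs of the letter
$a_1$ shows that $w_j$ occurs exactly $r-1$ times in $b_j^r$, and that it
does not occur in $b_i^r$ for $i\neq j$. It does not occur in any
$b_i^{-r}$, which has only negative letters. Thus for all $r\in\mathbb{Z}$
we have $|\varphi_j(b_j^r)-r|\leq 1$, and $\varphi_j(b_i^r)=0$ for
$i\neq j$. Applying Lemma \ref{brooks} $n-1$ times yields
\[|\varphi_j(x(k))-k_j|\leq 3n|w_j|.\]

Now let $k,\ell\in\mathbb{Z}^n$. In the case of the sphere graph, apply
Proposition \ref{lower} to $\Lambda(k)$ and $\Lambda(\ell)$. In the case of
the disk graph, apply it to their doubles and recall that $\Pi$ is
one-Lipschitz. In both cases
\[|k_j-\ell_j|\leq 6|w_j|\,\bigl(d(\Lambda(k),\Lambda(\ell))+n+1\bigr)
\qquad(1\leq j\leq n).\]
So the Lipschitz map $\Lambda$ is a quasi-isometric embedding of
$\mathbb{Z}^n$, which is quasi-isometric to $\mathbb{R}^n$.

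Finally, a hyperbolic graph contains no quasi-isometrically embedded plane.
Asymptotic dimension is monotone under quasi-isometric embeddings and
equals $n$ for $\mathbb{R}^n$. This gives the remaining assertions.
\end{proof}

\begin{thebibliography}{CDGPW25}

\bibitem[BST05]{BST05} V.~Bardakov, V.~Shpilrain and V.~Tolstykh,
\emph{On the palindromic and primitive widths of a free group},
J. Algebra 285 (2005), 574--585.

\bibitem[BGKM16]{BGKM16} M.~Brandenbursky, \'S.~Gal, J.~K\c{e}dra and
M.~Marcinkowski, \emph{The cancellation norm and the geometry of
bi-invariant word metrics}, Glasg. Math. J. 58 (2016), 153--176.

\bibitem[BM19]{BM19} M.~Brandenbursky and M.~Marcinkowski,
\emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and
surface groups}, Comment. Math. Helv. 94 (2019), 661--687.

\bibitem[B81]{B81} R.~Brooks, \emph{Some remarks on bounded cohomology},
in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton
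Univ. Press, 1981, 53--63.

\bibitem[CDGPW25]{CDGPW25} S.~Chu, G.~Domat, C.~Gao, A.~Prasanna and
A.~Wright, \emph{The infinite dimensional geometry of conjugation invariant
generating sets}, arXiv:2506.18618.

\bibitem[D14]{D14} W.~Dicks, \emph{On free-group algorithms that sandwich a
subgroup between free-product factors}, J. Group Theory 17 (2014), 13--28.

\bibitem[H21]{H21} U.~Hamenst\"adt, \emph{Spotted disk and sphere graphs I},
New York J. Math. 27 (2021), 881--902.

\bibitem[H23]{H23} U.~Hamenst\"adt, \emph{Spotted disk and sphere graphs II},
arXiv:2307.12331.

\bibitem[HM13]{HM13} M.~Handel and L.~Mosher, \emph{The free splitting
complex of a free group, I: hyperbolicity}, Geom. Topol. 17 (2013),
1581--1672.

\bibitem[MS13]{MS13} H.~Masur and S.~Schleimer, \emph{The geometry of the
disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[SS14]{SS14} L.~Sabalka and D.~Savchuk, \emph{On the geometry of the
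edge splitting complex}, Groups Geom. Dyn. 8 (2014), 565--598.

\bibitem[S97]{S97} R.~Stong, \emph{Diskbusting elements of the free group},
Math. Res. Lett. 4 (1997), 201--210.

\bibitem[W36]{W36} J.~H.~C.~Whitehead, \emph{On certain sets of elements in a
free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.

\end{thebibliography}

\end{document}
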